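\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Law}{\mathcal{L}}
\newcommand{\Rear}{\mathcal{R}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\UF}{\mathfrak{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A complete obstruction for {\boldmath $q$}-deformation\\
       of the convolution product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_0$ and $X_1$ be independent $q$-Gaussian random variables with
$0<|q|<1$. For any two non-constant measurable functions $f$ and $g$ we
show that the distribution of $f(X_0)+g(X_1)$ can be changed by a
measure preserving rearrangement of $f$. No moments are assumed. Hence
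this construction defines a $q$-convolution of two probability measures
only when one of them is a point mass. We also show that the
distributions of these sums, with $g$ running through the polynomials,
determine $f$ up to the reflection $x\mapsto-x$, and that for bounded
$f$ a single function $g$ is enough.
\end{abstract}

\section{Introduction and Notation}

The $q$-Gaussian random variables of Bo\.zejko and Speicher~\cite{bs}
are the operators $X_i=a_i+a_i^*$, where the $a_i$ obey the relations
\begin{equation}\label{comm}
a_ia_j^*-q\,a_j^*a_i=\delta_{ij},
\end{equation}
which go back to Frisch and Bourret~\cite{fb}. The variables $X_0$ and
$X_1$ are classically independent for $q=1$ and freely independent for
$q=0$ (see~\cite{vdn}). For these two values the distribution of
$f(X_0)+g(X_1)$ is a convolution of the distributions of the summands.

Van Leeuwen and Maassen~\cite{lm} discovered that this fails for
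$q\in(0,1)$. They constructed a function $\gamma$ that preserves the
distribution of $X_0$ and lowers the fourth moment of the sum when
$X_0+X_1$ is replaced by $\gamma(X_0)+X_1$. Their example concerns one
pair of marginal distributions, and a comparison of fourth moments says
nothing about distributions with heavy tails. Two questions remain. For
which pairs of distributions does a $q$-convolution exist? And how much
must be known about $f$ in order to predict the distribution of
$f(X_0)+g(X_1)$? In this paper we answer both.

Throughout, $0<|q|<1$. The operators $a_0,a_1$ are the annihilation
operators of an orthonormal basis of $\C^2$, acting on the $q$-Fock space
$\Fock=\Fock_q(\C^2)$ with vacuum $\Omega$. The vacuum state $\tau$ is a
faithful normal trace on the von Neumann algebra $M$ generated by $X_0$
and $X_1$ \cite[Proposition~2.3]{bks}. We write $A_i$ for the von Neumann
algebra generated by $X_i$, and $E_i$ for the trace preserving conditional
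expectation onto $A_i$. We put $(a;q)_n=\prod_{k<n}(1-aq^k)$,
$[n]=(1-q^n)/(1-q)$ and $[n]!=[1]\cdots[n]$.

Each $X_i$ has the $q$-Gaussian distribution $\nu$. It lives on the
interval $I$ of points $x(\theta)=2\cos\theta/\sqrt{1-q}$,
$0\le\theta\le\pi$, and is given by
\[
d\nu=\frac2\pi\,(q;q)_\infty\,|(qe^{2i\theta};q)_\infty|^2
\sin^2\theta\,d\theta .
\]
Its orthonormal polynomials are the normalized $q$-Hermite polynomials
(see \cite{isv,bks}),
\begin{equation}\label{hermite}
h_n=(q;q)_n^{1/2}\sum_{k=0}^n
\frac{e^{i(n-2k)\theta}}{(q;q)_k\,(q;q)_{n-k}},\qquad
xh_n=\sqrt{[n+1]}\,h_{n+1}+\sqrt{[n]}\,h_{n-1}.
\end{equation}
Functions on $I$ are measurable, and are identified when they agree almost
everywhere. For $u\in L^2(\nu)$ we put $\hat u(k)=\int uh_k\,d\nu$ and
$P_ru=\sum_k r^k\hat u(k)h_k$.

For real functions $f$ and $g$, bounded or not, $f(X_0)+g(X_1)$ is a
self-adjoint element of the $*$-algebra of operators affiliated with $M$.
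We denote its distribution by $\Law(f,g)$ and its Cauchy transform by
$G_{f,g}(z)=\tau\big((z-f(X_0)-g(X_1))^{-1}\big)$. For a probability
measure $\mu$ on $\R$, let $\Rear(\mu)$ be the set of all $f$ such that
$f(X_0)$ has distribution $\mu$. This set is not empty, as $\nu$ has no
atoms. It is complete for the metric of convergence in measure,
$d(f,\tilde f)=\inf\{\varepsilon>0:\nu(|f-\tilde f|>\varepsilon)
\le\varepsilon\}$.

\begin{theorem}\label{thm1}
Let $f$ and $g$ be any non-constant real functions. Then there is a
$\nu$-preserving transformation $\gamma$ of $I$ such that
$f(X_0)+g(X_1)$ and $f(\gamma(X_0))+g(X_1)$ have different
distributions. More strongly, if $\mu$ is the distribution of $f(X_0)$,
then every level set of $\Law(\,\cdot\,,g)$ in $\Rear(\mu)$ is closed and
nowhere dense.
\end{theorem}

So two given marginal distributions determine the distribution of the sum
if and only if one of them is a point mass. For every other pair, by
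Baire's theorem, uncountably many distributions occur, even when $g$ is
kept fixed. The range of $q$ cannot be enlarged. At $q=0$ and $q=1$ there
is a convolution, and at $q=-1$ the $X_i$ are anticommuting symmetries,
for which the marginals again determine the sum.

The substitution $X_0\mapsto-X_0$, $X_1\mapsto X_1$ defines a trace
preserving automorphism of $M$. Therefore $f$ and its reflection
$\check f(x)=f(-x)$ always give the same sums in distribution. Nothing
else about $f$ may be forgotten.

\begin{theorem}\label{thm2}
Let $f$ and $\tilde f$ be any real functions. Then
$\Law(f,g)=\Law(\tilde f,g)$ for all real polynomials $g$ if and only if
$\tilde f=f$ or $\tilde f=\check f$.
\end{theorem}

\begin{theorem}\label{thm3}
There is one real function $g$ with the following property: if $f$ and
$\tilde f$ are bounded and $\Law(f,g)=\Law(\tilde f,g)$, then
$\tilde f=f$ or $\tilde f=\check f$.
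\end{theorem}

A convolution would make $\Law(\,\cdot\,,g)$ constant on $\Rear(\mu)$. For
the function $g$ of theorem~\ref{thm3} and compactly supported $\mu$, this
map is instead injective up to reflection. The $g$ we construct is
unbounded. We do not know whether a bounded $g$ can have this property, nor
whether a single $g$ can serve for all unbounded $f$.

These results differ in kind from Speicher's theorem on universal
products~\cite{sp}. That theorem excludes a universal associative rule for
$q$-independence, but does not address given marginals. The
$q$-convolutions of Nica~\cite{ni} and Anshelevich~\cite{an} are defined
through cumulants. By theorem~\ref{thm1} there is no pair of non-degenerate
marginals for which they describe all the sums $f(X_0)+g(X_1)$.

Section~\ref{sec2} collects moment formulas and a freeness property of
rapidly oscillating functions of $X_i$. The three theorems are then proved
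in sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}.

\section{Mixed moments and asymptotic freeness}\label{sec2}

The letter $C$ denotes constants that depend only on $q$. The numbers
$(q;q)_k$ are bounded above and away from zero, and
$\sum_k|(q;q)_{k+1}^{-1}-(q;q)_k^{-1}|<\infty$. Hence (\ref{hermite}) and
a summation by parts give $|h_n|\le C(n+1)$ and $|h_n\sin\theta|\le C$. In
particular $P_r$ maps $L^2(\nu)$ boundedly into $L^\infty(\nu)$ for
$|r|<1$, and
\begin{equation}\label{unif}
|h_jh_k|\,d\nu\le C\,d\theta\qquad\text{for all }j,k.
\end{equation}

We shall also use that, for $\im z\ge1$,
\begin{equation}\label{cont}
|G_{f,g}(z)-G_{\tilde f,\tilde g}(z)|\le3\,d(f,\tilde f)+3\,d(g,\tilde g).
\end{equation}
Indeed, changing $f$ or $g$ uniformly by at most $\varepsilon$ changes the
resolvent by at most $\varepsilon$ in norm. Changing $f$ or $g$ on a set of
measure $\varepsilon$ changes the resolvent by an operator of norm at most
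$2$ whose support has trace at most $\varepsilon$.

In the next lemma $u$ stands for $u(X_0)$, and $Y_l=h_l(X_1)$.

\begin{lemma}\label{moments}
Let $u\in L^\infty(\nu)$ be complex valued, and let $U$ be multiplication
by $u$ on $L^2(\nu)$.
\begin{enumerate}
\item $E_0(Y_l\,u\,Y_m)=\delta_{lm}P_{q^l}u$ for $l,m\ge0$.
\item For $l_1,\dots,l_n\ge1$ with sum $L$,
\[
\tau(uY_{l_1}u\cdots Y_{l_n}uY_L)
=c\,\langle1,UP_{q^{l_1}}U\cdots P_{q^{l_n}}U1\rangle .
\]
\item For $n_1,n_2,n_3\ge1$,
\[
\tau(uY_{n_1+n_2}\,uY_{n_2+n_3}\,uY_{n_3+n_1})
=c\int(P_{q^{n_1}}u)(P_{q^{n_2}}u)(P_{q^{n_3}}u)\,d\nu .
\]
\end{enumerate}
The constants $c$ are positive, and depend neither on $u$ nor on the order
of the indices.
\end{lemma}

\begin{proof}
We use the $q$-Wick formula (\cite[Proposition~2.9]{bks} and
\cite[Section~3]{ep}). It states that
\[
\tau\big(h_{k_1}(X_{i_1})\cdots h_{k_p}(X_{i_p})\big)
=\prod_j([k_j]!)^{-1/2}\sum_\pi q^{\mathrm{cr}(\pi)} .
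\]
Here the $j$th factor is represented by a block of $k_j$ consecutive points
of colour $i_j$. The sum is over the pairings that join only points of the
same colour in different blocks, and $\mathrm{cr}$ counts crossings.

Allow different functions in the different positions of $u$. All
expressions are $L^2$-continuous in each of these functions when the others
are bounded, so we may take them to be polynomials.

For 2, take monomials and view them as products of $h_1$'s. Every pair of
colour $1$ joins some $Y_{l_j}$ to $Y_L$. It is crossed exactly by the
pairs of colour $0$ that pass over $Y_{l_j}$, say $s_j$ in number. When
$X_0$ is expanded as $a_0+a_0^*$, the number $s_j$ is the particle number
at that position \cite[Theorem~2.1]{ep}. So the weight $q^{l_js_j}$ amounts
to inserting $P_{q^{l_j}}$. The pairs of colour $1$ contribute the factor
\[
c=\int h_{l_1}\cdots h_{l_n}h_L\,d\nu
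=\Big([L]!\Big/\prod_j[l_j]!\Big)^{1/2}.
\]
The case $n=1$ gives 1, since there is no pairing for $l\ne m$.

For 3, take $h_{k_1},h_{k_2},h_{k_3}$ and arrange the six blocks on a
circle. The two neighbours of $h_{k_j}$ are joined by $n_j$ pairs of colour
$1$. Each of these is crossed exactly by the $k_j$ pairs leaving $h_{k_j}$.
This gives the formula, with
\begin{equation}\label{triple}
c=\int h_{n_1+n_2}h_{n_2+n_3}h_{n_3+n_1}\,d\nu
=\frac{([n_1+n_2]!\,[n_2+n_3]!\,[n_3+n_1]!)^{1/2}}
      {[n_1]!\,[n_2]!\,[n_3]!}.
\end{equation}
The last equality is Rogers' linearization formula, valid for all
$n_j\ge0$ (see~\cite{isv}).
\end{proof}

By \cite[Proposition~2]{lm}, whose proof does not use the sign of $q$,
there is an isomorphism $\Fock\cong L^2(\nu)\otimes\ker a_i$ under which
$a_i^*(h_n\otimes\xi)=\sqrt{[n+1]}\,h_{n+1}\otimes\xi$. Thus $u(X_i)$ acts
by multiplication on the first factor. Let $Q_i^m$ be the projection onto
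the range of $(a_i^*)^m$, that is, onto the closed span of the spaces
$h_n\otimes\ker a_i$ with $n\ge m$.

\begin{lemma}\label{small}
We have $\|a_{1-i}Q_i^m\|+\|Q_{1-i}^1Q_i^m\|\le C|q|^m$. Moreover there is
a $\delta\in(0,\frac12]$ such that $\|u(X_0)v(X_1)\|\le\frac12$ whenever
$u$ and $v$ belong to
\[
\mathcal D=\{u\in L^\infty(\nu):\|u\|_\infty\le3,\ \|u\|_2\le\delta\}.
\]
\end{lemma}

\begin{proof}
Take $i=0$. The operator $(a_0^*)^m$ is a weighted shift with weights
$([n+m]!/[n]!)^{1/2}$, which lie between $C^{-1}(1-q)^{-m/2}$ and
$C(1-q)^{-m/2}$. Since $a_1(a_0^*)^m=q^m(a_0^*)^ma_1$ by (\ref{comm}), we
get $\|a_1Q_0^m\|\le C|q|^m$. The bound on $Q_1^1Q_0^m$ follows from
$Q_1^1=a_1^*(a_1a_1^*)^{-1}a_1$. Next,
\[
uv=uQ_0^mQ_1^1v+u(1-Q_0^m)Q_1^1v+u(1-Q_1^1)v .
\]
For $u,v\in\mathcal D$ the three terms have norms at most $9C|q|^m$,
$3\delta(\sum_{n<m}\|h_n\|_\infty^2)^{1/2}$ and $3\delta$. Choose first $m$
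and then $\delta$.
\end{proof}

Fix a free ultrafilter $\UF$ on $\mathbb N$, and let $M^\UF\supset M$ be
the tracial ultrapower. Put $B_i=A_i^\UF$, and let $N_i$ be the von Neumann
algebra generated by $M$ and $B_{1-i}$. The expectation $E_i$ extends to
$M^\UF$, and for $t=(t_n)\in B_i$ it is the weak$^*$ limit of the $t_n$
along $\UF$. Call a product
\[
x_0t_1x_1\cdots t_rx_r\qquad(r\ge1,\ t_j\in B_i,\ x_j\in N_i)
\]
\emph{$i$-reduced} if $E_it_j=0$ for all $j$ and $E_ix_j=0$ for $0<j<r$.

The next proposition says that $B_i$ and $N_i$ are free over $A_i$. The
method of proof goes back to Popa~\cite{po}; see~\cite{acfi} for a recent
use of freeness of this type. Related properties of $A_i\subset M$, based
on estimates like the first one of lemma~\ref{small}, are proved
in~\cite{ri,bm,we,psw}.

\begin{proposition}\label{free}
Every $i$-reduced product has trace zero.
\end{proposition}

\begin{proof}
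The map $(x_n)\mapsto(x_n\Omega)$ embeds $L^2(M^\UF)$ in the Hilbert space
ultrapower of $\Fock$. On this ultrapower the projections $Q_i^m$ decrease
to a projection $Q_i$, which commutes with $a_i$ and $a_i^*$. By
lemma~\ref{small}, $a_{1-i}Q_i=0$ and $Q_0Q_1=0$. Let $H_i$ and $L_i$ be
the intersections of $L^2(M^\UF)$ with the range and the kernel of $Q_i$.
These are orthogonal closed subspaces, and $L^2(M)\subset L_i$. We claim:
\begin{itemize}
\item[(a)] $tL_i\subset H_i$ for $t\in B_i$ with $E_it=0$;
\item[(b)] $xH_i\subset L_i$ for $x\in M$ with $E_ix=0$;
\item[(c)] $xH_{1-i}\subset L_i$ for all $x\in M$.
\end{itemize}
For (a), note that $(1-Q_i^m)t_n(1-Q_i^m)$ is an $m\times m$ matrix,
tensored with the identity, whose entries tend to zero along $\UF$. Letting
$m\to\infty$ gives $(1-Q_i)t(1-Q_i)=0$.

Both (b) and (c) are preserved by $\sigma$-weak limits, so it is enough to
consider Wick products $x$ of basis vectors. In case (b) we need only those
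in which the index $1-i$ occurs, as the others belong to $A_i$. By
\cite[Proposition~2.7]{bks}, $x$ is a linear combination of normally
ordered monomials $y=a^*\cdots a^*a\cdots a$ with the same indices as $x$.
If $y$ contains $a_{1-i}^*$ then $Q_iy=0$, and if it contains $a_{1-i}$
then $yQ_i=0$. This proves (b). In the same way $Q_iyQ_{1-i}=0$ unless
$y=(a_i^*)^ja_{1-i}^k$, and in that case it vanishes because
$Q_iQ_{1-i}=0$. This proves (c).

By (a) and (b), an $i$-reduced product with all $x_j\in M$ has trace zero:
the vector $t_1x_1\cdots t_rx_r$ lies in $H_i$, while $x_0^*\in L_i$.

Now consider the $(1-i)$-reduced products $w$ with all $x_j\in M$. Together
with $M$ they span a $*$-algebra that is $\sigma$-weakly dense in $N_i$. By
the previous paragraph they are orthogonal to $M$, so $E_iw=0$. Applying
(a), (b) and (c) from right to left shows that $wH_i\subset L_i$ and
$w\in L_i$. Consequently $N_i\subset L_i$, and (b) holds for all $x\in N_i$
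with $E_ix=0$. The argument of the previous paragraph now applies to all
$i$-reduced products.
\end{proof}

\begin{lemma}\label{poly}
For $y_0,\dots,y_k\in N_i$ there is a polynomial $p$ of degree at most $k$
such that $\tau(y_0ey_1\cdots ey_k)=p(\alpha)$ for every projection
$e\in B_i$ for which $E_ie$ is a scalar $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $k$. If an inner factor $y_j$ belongs to $A_i$, then
$ey_je=y_je$ and the product shortens. So we may assume $E_iy_j=0$ for
$0<j<k$. Then $\tau(y_0(e-\alpha)y_1\cdots(e-\alpha)y_k)=0$ by
proposition~\ref{free}. Expanding this expresses the required trace through
terms that are $\alpha^j$ times a trace with $k-j$ factors $e$, where
$j\ge1$.
\end{proof}

Such projections exist for every $\alpha\in[0,1]$. Divide $I$ into $n$
intervals of equal length, and let $S_n(\alpha)$ consist of a fraction
$\alpha$ of the $\nu$-measure of each. Then $\nu(S_n(\alpha))=\alpha$, and
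the indicators of these sets tend weak$^*$ to $\alpha$.

We shall combine lemma~\ref{poly} with Bernstein's inequality: there is a
connected complex neighbourhood $\mathcal E$ of $[0,1]$ such that
\begin{equation}\label{bern}
\sup_{\mathcal E}|p|\le(3/2)^k\max_{[0,1]}|p|
\qquad\text{whenever }\deg p\le k .
\end{equation}

\section{Construction of an invariant and proof of theorem~\ref{thm1}}
\label{sec3}

Let $\mu$ and $\rho$ be the distributions of $f(X_0)$ and $g(X_1)$. As a
substitute for the fourth moment we use the quantity
\[
\Lambda(u,v)=-\tau\big(\log(1-uv)\big)
=\sum_{k\ge1}\frac1k\,\tau\big((uv)^k\big),\qquad\|uv\|<1 .
\]
When $u,v\in\mathcal D$, we read them as $u(X_0)$ and $v(X_1)$.
Lemma~\ref{small} then gives
\begin{equation}\label{lip}
|\Lambda(u,v)-\Lambda(\tilde u,v)|\le6\|u-\tilde u\|_2
\qquad(u,\tilde u,v\in\mathcal D).
\end{equation}
The factorization of the resolvent in the next proof is the one used for
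free variables by Haagerup~\cite{ha} and Lehner~\cite{le}.

\begin{proposition}\label{inv}
There are injective Lipschitz functions $\varphi,\psi\colon\R\to\C$,
bounded by $3$, with mean zero and $L^2$-norm at most $\delta/2$ with
respect to $\mu$ and $\rho$ respectively, such that for $f\in\Rear(\mu)$
the number $\Lambda(\varphi\circ f,\psi\circ g)$ is determined by
$\Law(f,g)$.
\end{proposition}

\begin{proof}
Let $G_\mu$ and $G_\rho$ be the Cauchy transforms. By the subordination
theorem (\cite{bi}, \cite[Theorem~4.1]{bb}) there are analytic self-maps
$\omega_0,\omega_1$ of the upper half plane with $\omega_j(iy)/iy\to1$ as
$y\to\infty$ and
\[
G_\mu(\omega_0(z))=G_\rho(\omega_1(z))
=\frac1{\omega_0(z)+\omega_1(z)-z}=:G(z).
\]
Define
\[
\varphi_z(s)=\frac1{G(z)(\omega_0(z)-s)}-1,\qquad
\psi_z(s)=\frac1{G(z)(\omega_1(z)-s)}-1 .
\]
These functions are injective, Lipschitz and of mean zero. For $z=iy$ and
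$y\to\infty$ we have $zG(z)\to1$. Hence they tend to zero pointwise and are
eventually bounded by $3$. So there is a $y_0$ such that they satisfy the
stated bounds for all $y\ge y_0$.

For such $z=iy$ put $u=\varphi_z(f(X_0))$, $v=\psi_z(g(X_1))$, $\Phi=1+u$,
$\Psi=1+v$ and $R=(1-uv)^{-1}$. Note that $\Phi+\Psi=\Phi\Psi+R^{-1}$. In
the algebra of affiliated operators,
\[
z-f(X_0)-g(X_1)=G^{-1}(\Phi^{-1}+\Psi^{-1}-1)
=G^{-1}\Phi^{-1}R^{-1}\Psi^{-1}.
\]
Therefore $G_{f,g}=G\,\tau(R\Phi\Psi)$. Put $\sigma=\tau(R\Phi\Psi)-1$.
From $\Phi v=\Psi-R^{-1}$, $u\Psi=\Phi-R^{-1}$ and
$\tau(\Phi)=\tau(\Psi)=1$ we obtain
\[
\tau(R\Phi v)+\tau(Ru\Psi)=\tau(R\Phi^2v)=\tau(Ru\Psi^2)=\sigma .
\]
The derivatives with respect to $z$ satisfy
\[
u'=-\frac{G'}G\Phi-G\omega_0'\Phi^2,\qquad
v'=-\frac{G'}G\Psi-G\omega_1'\Psi^2,\qquad
\omega_0'+\omega_1'=1-\frac{G'}{G^2}.
\]
It follows that
\[
\frac d{dz}\Lambda(u,v)=\tau\big(R(u'v+uv')\big)=-G\sigma=G-G_{f,g}.
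\]
By (\ref{lip}), $\Lambda(u,v)\to0$ as $y\to\infty$. So its value at $iy_0$
is the integral of $G_{f,g}-G$ from $iy_0$ to $i\infty$, where $G$ depends
only on $\mu$ and $\rho$. Take $\varphi=\varphi_{iy_0}$ and
$\psi=\psi_{iy_0}$.
\end{proof}

For the rest of this section $v=\psi(g(X_1))$, and we abbreviate
$\Lambda(u,v)$ to $\Lambda(u)$.

\begin{lemma}\label{nonconst}
If $\mu$ is not a point mass and $g$ is not constant, then
$\Lambda(\varphi\circ f)$ is not constant on $\Rear(\mu)$.
\end{lemma}

\begin{proof}
We have $E_0v=\tau(v)=0$. By lemma~\ref{moments}, the operator
$Ta=E_0(vav)$ on $A_0$ is diagonal:
\[
Th_k=\kappa_kh_k,\qquad\kappa_k=\sum_{l\ge1}\hat v(l)^2q^{kl},\qquad
|\kappa_k|\le\delta^2 .
\]
As $v$ is not constant, the power series $\sum_l\hat v(l)^2r^l$ is not
zero. Since $q\ne0$, the points $q^k$ are distinct and tend to $0$, so
$\kappa_k\neq0$ for some $k\ge1$. Fix this $k$, and write $h=h_k$ and
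$\kappa=\kappa_k$.

One of $\re\varphi$ and $\im\varphi$ is non-zero in $L^2(\mu)$; call it
$\chi$. Then $\int\chi\,d\mu=0$ and $c=\int\varphi\chi\,d\mu\ne0$. For
small real $\varepsilon$ the measures $\mu_x=(1+\varepsilon h(x)\chi)\mu$
are probability measures, and their $\nu$-average is $\mu$. Divide $I$ into
$n$ intervals of equal length. Choose $f_n$ so that on each of these
intervals its conditional distribution is the $\nu$-average of $\mu_x$ over
that interval. Then $f_n\in\Rear(\mu)$, and for every bounded Borel
function $\zeta$ the functions $\zeta\circ f_n$ tend weak$^*$ to
$x\mapsto\int\zeta\,d\mu_x$. Hence the element $(\varphi\circ f_n)$ of
$B_0$ equals $t+\varepsilon ch$, where
\[
E_0t=0,\qquad w:=E_0(t^2)=m+O(\varepsilon)\ \text{ in }L^\infty(\nu),
\qquad m=\int\varphi^2d\mu,\quad|m|\le\delta^2 .
\]

We have $\|tv\|\le\frac12+O(\varepsilon)$. So $F(s)=\Lambda(t+sh)$ is
analytic on a disc around $0$, with radius and bound independent of small
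$\varepsilon$. Put $Z_j=v(tv)^j$. Then
\[
F(0)=\sum_{j\ge1}\frac{\tau((tv)^j)}j,\qquad
F'(0)=\sum_{j\ge0}\tau(hZ_j),\qquad
F''(0)=\sum_{i,j\ge0}\tau(hZ_ihZ_j).
\]
The first two sums vanish by proposition~\ref{free} and $\tau(hv)=0$.

For the third, let $a\in A_0$. If exactly one of $i,j$ is zero, then
$hZ_iaZ_j$ is $0$-reduced and has trace zero. If $i,j\ge1$, then
$Z_iaZ_j=Z_{i-1}\,t(vav)t\,Z_{j-1}$, and
\[
t(vav)t=t\,(vav-Ta)\,t+(t^2-w)\,Ta+w\,Ta .
\]
The first two terms again lead to $0$-reduced products, so
$\tau(hZ_iaZ_j)=\tau(hZ_{i-1}(w\,Ta)Z_{j-1})$. By induction
\[
F''(0)=\sum_{j\ge0}\int h\;T(wT)^jh\,d\nu
\ \longrightarrow\ \frac\kappa{1-m\kappa}\qquad(\varepsilon\to0).
\]
Here we used that $T$ has norm at most $\frac14$ on $L^2(\nu)$, and that
$\|w\|_\infty\le1$ for small $\varepsilon$. We conclude that
\[
\lim_\UF\Lambda(\varphi\circ f_n)=F(\varepsilon c)
=\frac{c^2\kappa}{2(1-m\kappa)}\,\varepsilon^2+o(\varepsilon^2),
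\]
which is not independent of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm1}]
The level sets are closed by (\ref{cont}). Suppose that one of them
contains the ball in $\Rear(\mu)$ of radius $r\in(0,1)$ around some $f$.
Let $\tilde f\in\Rear(\mu)$ be arbitrary, and put $u=\varphi\circ f$ and
$\tilde u=\varphi\circ\tilde f$. We shall show that
$\Lambda(\tilde u)=\Lambda(u)$, contradicting lemma~\ref{nonconst}.

For $\alpha\in[0,1]$ let $f_n$ equal $\tilde f$ on $S_n(\alpha)$ and $f$
elsewhere. Then $\varphi\circ f_n\in\mathcal D$, and these functions
represent $u+e(\tilde u-u)\in B_0$, where $e$ is a projection with
$E_0e=\alpha$. By lemma~\ref{poly},
\[
\lim_\UF\Lambda(\varphi\circ f_n)=\sum_{k\ge1}\frac{p_k(\alpha)}k,
\]
where $p_k$ is a polynomial of degree at most $k$ and $|p_k|\le2^{-k}$ on
$[0,1]$. By (\ref{bern}) this sum is analytic on $\mathcal E$. Its value at
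$\alpha=1$ is $\Lambda(\tilde u)$.

The distribution of $f_n$ tends weakly to $\mu$, because $f$ and $\tilde f$
both have distribution $\mu$. Write $f_n$ as its quantile function composed
with a uniformly distributed function on $I$, and replace this quantile
function by that of $\mu$. This gives $f_n^\circ\in\Rear(\mu)$ with
$d(f_n,f_n^\circ)\to0$. If $\alpha<r$, then $f_n^\circ$ lies in our ball for
large $n$, so $\Lambda(\varphi\circ f_n^\circ)=\Lambda(u)$ by
proposition~\ref{inv}. By (\ref{lip}) the sum above therefore equals
$\Lambda(u)$ for all $\alpha\in[0,r)$. By analyticity it also does so at
$\alpha=1$, as required.

Finally, for any $f\in\Rear(\mu)$ the functions $f\circ\gamma$ are dense in
$\Rear(\mu)$. Indeed, given $\tilde f$ and $\varepsilon$, choose a
$\nu$-preserving $\gamma$ that maps each set
$\{j\varepsilon\le\tilde f<(j+1)\varepsilon\}$ onto the corresponding set
for $f$, up to null sets. So these functions cannot all lie in one level
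set.
\end{proof}

\section{Reconstruction of {\boldmath $f$} and proof of theorem~\ref{thm2}}
\label{sec4}

The main step is a statement about bounded complex functions. Its proof
uses the fact that a symmetric matrix is determined up to signs by its
principal minors. This is due to Engel and Schneider~\cite{es}; we include
the short argument.

\begin{proposition}\label{rigid}
Let $u,\tilde u\in L^\infty(\nu)$, and suppose that
\[
\tau\big((u(X_0)g(X_1))^n\big)=\tau\big((\tilde u(X_0)g(X_1))^n\big)
\]
for all $n\ge1$ and all real polynomials $g$. Then $\tilde u=u$ or
$\tilde u=\check u$.
\end{proposition}

\begin{proof}
Call a quantity \emph{common} if it takes the same value for $u$ and
$\tilde u$. By polarization, the symmetrization of
$\tau(uY_{l_1}\cdots uY_{l_n})$ in $l_1,\dots,l_n$ is common. We shall use
repeatedly that an analytic function on the unit polydisc is determined by
its values at the points $(q^{l_1},\dots,q^{l_n})$ with $l_j\ge1$.

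\emph{The even part.} By parts 1 and 3 of lemma~\ref{moments}, the Taylor
coefficients $\hat u(k)^2$ and
$\hat u(i)\hat u(j)\hat u(k)\int h_ih_jh_k\,d\nu$ are common. For even $k$
we have $\int h_k^3\,d\nu>0$ by (\ref{triple}), so $\hat u(k)$ is common.
Thus $u$ and $\tilde u$ have the same even part. If one of them is constant
they are equal, so assume that neither is.

\emph{Principal minors.} Let $U_{ij}=\int uh_ih_j\,d\nu$. This is a complex
symmetric matrix; define $\tilde U$ likewise. By part 2 of
lemma~\ref{moments} and cyclicity of the trace, the symmetrization of
$U_{0s_1}U_{s_1s_2}\cdots U_{s_n0}$ in $s_1,\dots,s_n$ is common. So is
$U_{00}=\hat u(0)$. For a finite set $J\ni0$ let $U_J$ be the principal
submatrix, let $D=\mathrm{diag}(d_j)_{j\in J}$, and put
$\Delta=\det(1-DU_J)$. For small $D$,
\[
-\frac{\partial_0\Delta}\Delta=\sum_{n\ge0}\big(U_J(DU_J)^n\big)_{00},
\qquad\partial_j=\frac\partial{\partial d_j},
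\]
and the right hand side is common. Hence
$\tilde\Delta\,\partial_0\Delta=\Delta\,\partial_0\tilde\Delta$.

Join distinct $i,j\ge0$ by an edge when $U_{ij}\neq0$, and let $V$ be the
connected component of $0$. It is infinite. Otherwise the span of the
$h_j$, $j\in V$, would be a finite dimensional space of polynomials
containing all powers of the non-constant function $u$.

Let $J\subset V$ be finite and connected, with $0\in J$ and $|J|\ge2$. The
polynomial $\Delta$ has degree at most one in each variable, so its factors
involve disjoint sets of variables. For every edge $\{i,j\}$ in $J$ we have
$\partial_i\partial_j\log\Delta(0)=-U_{ij}^2\ne0$. Therefore $\Delta$
depends on all the variables and is irreducible. It does not divide
$\partial_0\Delta$, so it divides $\tilde\Delta$. Comparing degrees and
constant terms gives $\tilde\Delta=\Delta$. Thus all principal minors
indexed by finite subsets of $V$ are common.

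The minors of order one and two show that on $V$ the diagonals agree and
$\tilde U_{ij}=\pm U_{ij}$. Write $\eta_{ij}$ for this sign on an edge. By
symmetry between $u$ and $\tilde u$, the set $V$ is also the component of
$0$ for $\tilde U$. The minor of a chordless cycle is a polynomial in the
diagonal entries and the $U_{ij}^2$, plus or minus twice the product of the
$U_{ij}$ around the cycle. So the product of the $\eta_{ij}$ around such a
cycle is $1$. Splitting along chords, we find the same for all cycles, and
hence for all closed walks in $V$.

\emph{The odd part.} For $b\in L^\infty(\nu)$ and $k\ge0$ we have
\begin{equation}\label{toep}
\lim_{i\to\infty}\int b\,h_ih_{i+k}\,d\nu
=\frac1\pi\int_0^\pi b(x(\theta))\cos k\theta\,d\theta .
\end{equation}
For polynomials $b$ this follows from the recurrence in (\ref{hermite}),
since $[n]\to1/(1-q)$. It extends to all $b$ by (\ref{unif}).

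Suppose that $\tilde u\neq u$ and $\tilde u\ne\check u$. Then
$b_+=\tilde u-\check u$ and $b_-=u-\tilde u$ are non-zero odd functions,
namely the odd parts of $u+\tilde u$ and $u-\tilde u$. Choose $k_\pm$ for
which the right hand side of (\ref{toep}) is non-zero for $b_\pm$. Both
numbers are odd. For all large $i$ we then have
\[
(U\pm\tilde U)_{i,i+k_\pm}=\int b_\pm h_ih_{i+k_\pm}\,d\nu\ne0 .
\]
So for large $i\in V$ the pair $\{i,i+k_\pm\}$ is an edge in $V$ with sign
$\pm1$. Walk from such an $i$ to $i+k_+k_-$ in $k_-$ steps of length $k_+$,
and return in $k_+$ steps of length $k_-$. The product of the signs along
this closed walk is $(-1)^{k_+}=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm2}]
Sufficiency was noted in the introduction. For necessity let
$u_z=(z-f(X_0))^{-1}$ with $\im z>0$, and write $g$ for $g(X_1)$. For small
real $s$,
\[
G_{f,sg}(z)=\sum_{n\ge0}s^n\,\tau\big(u_z(gu_z)^n\big)
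=\tau(u_z)-\sum_{n\ge1}\frac{s^n}n\,\frac d{dz}\tau\big((u_zg)^n\big).
\]
Since $\tau((u_zg)^n)\to0$ as $\im z\to\infty$, these traces are determined
by the distributions $\Law(f,sg)$. Now apply proposition~\ref{rigid} to
$(i-f)^{-1}$ and $(i-\tilde f)^{-1}$.
\end{proof}

\section{Construction of {\boldmath $g$} and proof of theorem~\ref{thm3}}
\label{sec5}

The idea is to place countably many polynomials on small, evenly spread
sets, at heights so far apart that each can be read off separately from the
distribution of the sum.

For bounded real $f$, and $\beta\in A_1$ with $\|\beta\|\le1$,
lemma~\ref{poly} provides polynomials
\[
p_k(\alpha;f,\beta)=\tau\big(e\beta(fe\beta)^k\big),\qquad
e\in B_1\text{ a projection with }E_1e=\alpha,
\]
where $f$ stands for $f(X_0)$. They have degree at most $k+1$ and are
bounded by $\|f\|_\infty^k$ on $[0,1]$. By (\ref{bern}) the function
\[
\Theta(\alpha;f,\beta)=\sum_{k\ge0}\alpha^{k+1}p_k(\alpha;f,\beta)
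\]
is analytic on a disc around $0$ whose radius depends only on
$\|f\|_\infty$. The point of the next lemma is that one set serves for all
$f$.

\begin{lemma}\label{uniform}
Let $\alpha\in(0,1)$, $\varepsilon>0$ and $\beta$ be given. There is a set
$S\subset I$ with $\nu(S)=\alpha$ such that $b=\alpha1_S(X_1)\beta$
satisfies
\[
\Big|\sum_{k\ge0}\tau\big(b(fb)^k\big)-\Theta(\alpha;f,\beta)\Big|
\le\varepsilon\qquad\text{whenever }\|f\|_\infty\le\frac1{2\alpha}.
\]
\end{lemma}

\begin{proof}
The $k$th terms of both series are at most $2^{-k}$. With
$e_n=1_{S_n(\alpha)}(X_1)$ it is therefore enough to show, for each $k$ and
each uniformly bounded sequence $(f_n)$, that
\[
\lim_\UF\Big(\tau\big(e_n\beta(f_ne_n\beta)^k\big)
-p_k(\alpha;f_n,\beta)\Big)=0 .
\]
By the definition of $p_k$ we can choose $m(n)\ge n$ such that this
difference is smaller than $1/n$ when $e_n$ is replaced by $e_{m(n)}$. Both
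$(e_n)$ and $(e_{m(n)})$ are projections in $B_1$ with expectation
$\alpha$, and $(f_n)\in B_0\subset N_1$. By lemma~\ref{poly} the replacement
does not change the limit.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm3}]
Consider the pairs $(y,c)$ consisting of a positive integer $y$ and a
polynomial $c$ with rational coefficients. Let $(y_n,c_n)_{n\ge1}$ be a list
in which each pair occurs infinitely often. Put
$\beta_n=(iy_n-c_n(X_1))^{-1}$ and $\alpha_n=2^{-n!}$. Then
$n\alpha_n\le\frac12$ and $\sum_{j>n}\alpha_j\le\alpha_n^n$. Let $S_n$ be
the set given by lemma~\ref{uniform} for $\alpha_n$, $\beta_n$ and
$\varepsilon=\alpha_n^n$.

Starting from $g_0=0$, define bounded functions $g_n$ and points $z_n$ by
\[
g_n=\begin{cases}
\lambda_n+c_n/\alpha_n&\text{on }S_n,\\
g_{n-1}&\text{elsewhere,}
\end{cases}
\qquad z_n=\lambda_n+iy_n/\alpha_n,
\]
where the real number $\lambda_n$ is chosen as follows. The operator
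$b=(z_n-g_n(X_1))^{-1}$ has norm at most $\alpha_n$, so
$G_{f,g_n}(z_n)=\sum_k\tau(b(fb)^k)$ for $\|f\|_\infty\le n$. As
$\lambda_n\to\infty$, the operator $b$ tends in norm to
$\alpha_n1_{S_n}(X_1)\beta_n$. So we can take $\lambda_n$ so large that
\[
|G_{f,g_n}(z_n)-\Theta(\alpha_n;f,\beta_n)|\le2\alpha_n^n
\qquad\text{whenever }\|f\|_\infty\le n .
\]
By the Borel--Cantelli lemma the sequence $g_n(x)$ is eventually constant
for almost every $x$. Let $g$ be the limit. Then $d(g,g_n)\le\alpha_n^n$,
and (\ref{cont}) gives
\begin{equation}\label{read}
|G_{f,g}(z_n)-\Theta(\alpha_n;f,\beta_n)|\le5\alpha_n^n
\qquad\text{whenever }\|f\|_\infty\le n .
\end{equation}

Now let $f$ and $\tilde f$ be bounded, with $\Law(f,g)=\Law(\tilde f,g)$.
Fix a pair $(y,c)$ and put $\beta=(iy-c(X_1))^{-1}$. By (\ref{read}) the
analytic function
$\Theta(\,\cdot\,;f,\beta)-\Theta(\,\cdot\,;\tilde f,\beta)$ is at most
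$10\alpha_n^n$ in modulus at infinitely many of the points $\alpha_n$. So it
vanishes to infinite order at $0$, and is identically zero.

For a positive integer $r$ the pair $(ry,rc)$ corresponds to $\beta/r$.
Hence, for small $\alpha>0$ and all $r$,
\[
\sum_{k\ge0}(\alpha/r)^{k+1}
\big(p_k(\alpha;f,\beta)-p_k(\alpha;\tilde f,\beta)\big)=0 .
\]
This is a power series in $1/r$, so each coefficient vanishes. The
polynomials $p_k(\,\cdot\,;f,\beta)$ and $p_k(\,\cdot\,;\tilde f,\beta)$ are
therefore equal. Evaluating at $\alpha=1$, where $e=1$, we find for all
large integers $y$ that
\[
G_{f,c}(iy)=\sum_{k\ge0}p_k(1;f,\beta)=G_{\tilde f,c}(iy).
\]
Both Cauchy transforms are analytic at infinity, so
$\Law(f,c)=\Law(\tilde f,c)$. By (\ref{cont}) this extends from rational to
real polynomials $c$, and theorem~\ref{thm2} gives $\tilde f=f$ or
$\tilde f=\check f$.
\end{proof}

\begin{thebibliography}{99}
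\small

\bibitem{an} M. Anshelevich, Partition-dependent stochastic measures and
$q$-deformed cumulants, \emph{Doc. Math.} 6 (2001), 343--384.

\bibitem{acfi} J. F. Ariza Mejia, I. Chifan, A. Fernandez Quero and
A. Ioana, Amenable absorption in von Neumann algebras of hyperbolic groups,
arXiv:2606.10105.

\bibitem{bb} S. T. Belinschi and H. Bercovici, A new approach to
subordination results in free probability, \emph{J. Anal. Math.} 101
(2007), 357--365.

\bibitem{bi} P. Biane, Processes with free increments, \emph{Math. Z.} 227
(1998), 143--174.

\bibitem{bm} P. Bikram and K. Mukherjee, Generator masas in $q$-deformed
Araki--Woods von Neumann algebras and factoriality, arXiv:1606.04752.

\bibitem{bks} M. Bo\.zejko, B. K\"ummerer and R. Speicher, $q$-Gaussian
processes: non-commutative and classical aspects, \emph{Comm. Math. Phys.}
185 (1997), 129--154.

\bibitem{bs} M. Bo\.zejko and R. Speicher, An example of a generalized
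Brownian motion, \emph{Comm. Math. Phys.} 137 (1991), 519--531.

\bibitem{ep} E. G. Effros and M. Popa, Feynman diagrams and Wick products
associated with $q$-Fock space, arXiv:math/0303045.

\bibitem{es} G. M. Engel and H. Schneider, Matrices diagonally similar to a
symmetric matrix, \emph{Linear Algebra Appl.} 29 (1980), 131--138.

\bibitem{fb} U. Frisch and R. Bourret, Parastochastics,
\emph{J. Math. Phys.} 11 (1970), 364--390.

\bibitem{ha} U. Haagerup, On Voiculescu's $R$- and $S$-transforms for free
non-commuting random variables, \emph{Fields Inst. Commun.} 12 (1997),
127--148.

\bibitem{isv} M. E. H. Ismail, D. Stanton and G. Viennot, The combinatorics
of $q$-Hermite polynomials and the Askey--Wilson integral,
\emph{European J. Combin.} 8 (1987), 379--392.

\bibitem{lm} H. van Leeuwen and H. Maassen, An obstruction for
$q$-deformation of the convolution product, \emph{J. Phys. A} 29 (1996),
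4741--4748; arXiv:funct-an/9511002.

\bibitem{le} F. Lehner, On the computation of spectra in free probability,
\emph{J. Funct. Anal.} 183 (2001), 451--471.

\bibitem{ni} A. Nica, A one-parameter family of transforms, linearizing
convolution laws for probability distributions, \emph{Comm. Math. Phys.}
168 (1995), 187--207.

\bibitem{psw} S. Parekh, K. Shimada and C. Wen, Maximal amenability of the
generator subalgebra in $q$-Gaussian von Neumann algebras,
arXiv:1609.08542.

\bibitem{po} S. Popa, Maximal injective subalgebras in factors associated
with free groups, \emph{Adv. Math.} 50 (1983), 27--48.

\bibitem{ri} \'E. Ricard, Factoriality of $q$-Gaussian von Neumann
algebras, \emph{Comm. Math. Phys.} 257 (2005), 659--665.

\bibitem{sp} R. Speicher, On universal products,
\emph{Fields Inst. Commun.} 12 (1997), 257--266.

\bibitem{vdn} D. V. Voiculescu, K. J. Dykema and A. Nica, \emph{Free Random
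Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem{we} C. Wen, Singularity of the generator subalgebra in
$q$-Gaussian algebras, arXiv:1606.05420.

\end{thebibliography}
\end{document}
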